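\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
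\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title[Integration of restricted Lie subalgebras]{Integration of restricted Lie subalgebras: a criterion of finite order and the optimal bound on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an affine algebraic group over an algebraically closed field of characteristic $p>0$. We show that a single Frobenius kernel of $G$ detects which restricted subalgebras of $\Lie(G)$ are Lie algebras of smooth subgroups. In particular formal integrability implies algebraic integrability, the integrable subalgebras form a constructible set, and integrability is decidable. When $G$ is reductive with Coxeter number $h$, we prove that all restricted $p$-nil subalgebras are integrable if and only if $p$ is not a torsion prime and $p\geq h-1$.

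\begin{center}\textsc{R\'esum\'e}\end{center}

Nous montrons qu'un seul noyau de Frobenius d'un groupe alg\'ebrique affine $G$ d\'etecte les $p$-sous-alg\`ebres de $\Lie(G)$ qui proviennent de sous-groupes lisses. Pour $G$ r\'eductif, de nombre de Coxeter $h$, les $p$-sous-alg\`ebres $p$-nil sont toutes int\'egrables si et seulement si $p$ n'est pas de torsion et $p\geq h-1$.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field and $G$ is an affine $k$-group scheme of finite type. Subgroups are closed subgroup schemes. We write:
\begin{itemize}
\item $\fg$ for the Lie algebra of $G$,
\item $\widehat G$ for the formal completion of $G$ at the identity,
\item $G_r$ for the $r$-th Frobenius kernel of $G$, when $k$ has characteristic $p>0$.
\end{itemize}
A subalgebra $\fh\subseteq\fg$ is \emph{integrable} if $\fh=\Lie(H)$ for a smooth connected subgroup $H\subseteq G$.

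In characteristic $0$ the theory is classical (see \cite[\S7]{Bor}):
\begin{enumerate}
\item every subalgebra is the Lie algebra of a formal subgroup, but this subgroup need not be algebraic, as a line of irrational slope in the Lie algebra of $\mathbb G_m^2$ shows;
\item derived subalgebras, and subalgebras made of nilpotent elements, are integrable.
\end{enumerate}

From now on $k$ has characteristic $p>0$. An integrable subalgebra is then restricted, and the converse fails. The problem of recognising Lie algebras of linear algebraic groups among restricted Lie algebras is the subject of G.~Seligman's address \cite{Sel}. It gives criteria in the commutative case and asks for extensions, at least to nilpotent or solvable algebras.

For a reductive group with Coxeter number $h$, sufficient conditions are known. If $p\geq h$, the exponential of J-P.~Serre \cite{SerExp} (see also \cite[\S6]{BDP}) integrates the restricted subalgebras of the Lie algebra of a maximal unipotent subgroup. G.~Seitz extended this to unipotent radicals of class less than $p$ \cite[\S5]{Sei}. S.~Herpel and D.~Stewart integrate normalisers under lower bounds on $p$ \cite{HS}. In \cite{Jea}, which is our starting point, M.~Jeannin asks what remains of the integration of $p$-nil subalgebras below the Coxeter number. She exhibits an obstruction coming from Witt vectors, and uses Springer isomorphisms to integrate certain $p$-nil radicals of normalisers. This leaves two questions. Which subalgebras are integrable? For which $p$ are all the $p$-nil ones integrable? We answer both.

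A group scheme is \emph{$r$-smooth} if its coordinate ring is isomorphic to $k[x_1,\dots,x_d]/(x_1^{p^r},\dots,x_d^{p^r})$ for some $d$. The $r$-th Frobenius kernel of a smooth group is $r$-smooth, and restricted subalgebras of $\fg$ correspond to $1$-smooth subgroups of $G$. Our main result holds for all $G$ and all $p$.

\begin{theorem}\label{A}
There is an integer $r=r(G)$ such that, for every restricted subalgebra $\fh\subseteq\fg$, the following are equivalent:
\begin{enumerate}
\item $\fh$ is integrable;
\item $\fh$ is the Lie algebra of a smooth formal subgroup of $\widehat G$;
\item $\fh$ is the Lie algebra of an $r$-smooth subgroup of $G_r$.
\end{enumerate}
The integrable subalgebras of a given dimension form a constructible subset of the Grassmannian of $\fg$. When $G$ and $\fh$ are given by equations over a finite field, there is an algorithm which computes such an $r$ and decides whether $\fh$ is integrable.
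\end{theorem}

The picture is thus the reverse of the one in characteristic $0$: formal integration can be obstructed, but algebraisation cannot. Theorem \ref{A} also solves the recognition problem for restricted Lie algebras with trivial centre (Corollary \ref{LieIII}). We do not settle that problem for abstract algebras with a centre, and we have no closed formula for $r(G)$. For $G=\GL_n$ one must have $p^r\geq n-1$, even for $p$-nil subalgebras (Remark \ref{lower}).

The second result says when $r=1$ is enough for the $p$-nil subalgebras of a reductive Lie algebra.

\begin{theorem}\label{B}
Let $G$ be connected reductive, and let $h$ be the largest Coxeter number of its simple factors. Every restricted $p$-nil subalgebra of $\fg$ is integrable if and only if $p$ is not a torsion prime for $G$ and $p\geq h-1$.
\end{theorem}

The condition on torsion primes comes from P.~Levy, G.~McNinch and D.~Testerman \cite{LMT}. What is new is integrability at $p=h-1$, and its failure in every type for all non-torsion $p\leq h-2$.

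Section \ref{context} fixes the framework. In section \ref{formal} we prove that every smooth formal subgroup agrees to any given order with a smooth algebraic subgroup, and we deduce Theorem \ref{A}. Section \ref{positive} proves the positive half of Theorem \ref{B}, without the Baker--Campbell--Hausdorff law. Section \ref{obstructions} constructs the counter-examples.

\section{Context}\label{context}

\subsection{Conditions on the characteristic}

Let $G$ be connected reductive. The \emph{torsion primes} of $G$ are the prime divisors of the order of the fundamental group of $[G,G]$, together with:
\begin{itemize}
\item $2$, if $G$ has a factor of type $B_n$ ($n\geq3$), $D_n$ ($n\geq 4$) or $G_2$;
\item $2,3$, if it has a factor of type $F_4$, $E_6$ or $E_7$;
\item $2,3,5$, if it has a factor of type $E_8$.
\end{itemize}
We put $h=1$ when $G$ is a torus.

\begin{theorem}[\cite{LMT}]\label{LMT}
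Let $G$ be semisimple. Every subalgebra of $\fg$ made of nilpotent elements lies in the Lie algebra of a Borel subgroup if and only if $p$ is not a torsion prime for $G$.
\end{theorem}

\begin{remarks}\label{nil}
We use this together with the following observations.
\begin{enumerate}
\item Nilpotent elements of $\fg$ lie in $\Lie([G,G])$, since $G/[G,G]$ is a torus.
\item A subalgebra made of nilpotent elements generates a $p$-nil restricted subalgebra, by Engel's theorem in a faithful representation.
\item A smooth connected subgroup with $p$-nil Lie algebra contains no non-trivial torus. It is therefore unipotent, and lies in a Borel subgroup of $[G,G]$.
\end{enumerate}
\end{remarks}

Let $\fl$ be the Lie algebra of a simple group in odd, very good characteristic. We need three standard facts (see \cite{Spr,Jan}):
\begin{itemize}
\item[(V1)] $\fl$ has trivial centre and a non-degenerate invariant symmetric form $\langle\ ,\ \rangle$;
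\item[(V2)] the centraliser in $\fl$ of a regular nilpotent element has dimension equal to the rank;
\item[(V3)] every nilpotent $x\in\fl$ lies in $[\fl,x]$.
\end{itemize}

\subsection{Between Lie algebras and groups: $r$-smooth and formal subgroups}

The $r$-smooth groups go back to Grothendieck; see \cite{KM} for the terminology. A subgroup of $G_r$ with Lie algebra of dimension $d$ has order at most $p^{rd}$, with equality exactly when it is $r$-smooth. If $H$ is $r$-smooth and $s\leq r$, then $H_s=H\cap G_s$ is $s$-smooth and has the same Lie algebra.

A \emph{formal subgroup} $\cH\subseteq\widehat G$ amounts to a sequence of subgroups $\cH_r\subseteq G_r$ with $\cH_{r+1}\cap G_r=\cH_r$. It is \emph{smooth} if its ring is a power series ring. This holds if and only if the ring is reduced, and if and only if each $\cH_r$ is $r$-smooth. We use the following facts from \cite[VII$_{\mathrm B}$]{SGA3} and \cite{Die}. The reduced part of a formal subgroup is a smooth formal subgroup. A homomorphism of formal groups is faithfully flat onto its image, and the image of a smooth formal group is smooth.

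Smoothness has the following consequence at order $p$.

\begin{lemma}\label{lift}
Let $U$ be a smooth affine group, $e\in\Lie(U)$ and $R=k[\eps]/(\eps^{p+1})$. There is $\gamma\in U(R)$ such that, in every representation $\pi$ of $U$,
\[\pi(\gamma)\equiv\sum_{i<p}\frac{\eps^i\,d\pi(e)^i}{i!}\pmod{\eps^p}.\]
\end{lemma}

\begin{proof}
Over $k[\eps]/(\eps^p)$ the element $\sum_{i<p}\eps^ie^i/i!$ of the restricted enveloping algebra is group-like, so it is a point of $U_1$. It lifts to $U(R)$ because $U$ is smooth.
\end{proof}

\section{Formal subgroups and proof of Theorem \ref{A}}\label{formal}

\begin{defn}
A smooth formal subgroup $\cH\subseteq\widehat G$ is \emph{approximable} if for every $r$ there is a smooth subgroup $H\subseteq G$ with $H_r=\cH_r$.
\end{defn}

\subsection{A preliminary result on algebraic hulls}

The next lemma is the formal analogue of Chevalley's theorem on derived algebras. It is essentially due to J.~Dieudonn\'e (see \cite{Die}); we include a proof.

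\begin{lemma}\label{hull}
Let $\cH\subseteq\widehat G$ be a smooth formal subgroup, and let $A$ be the smallest subgroup of $G$ whose completion contains $\cH$. Then $A$ is smooth and connected, and $\cH$ contains the completion of $[A,A]$.
\end{lemma}

\begin{proof}
The group $A$ exists by noetherianity. As $\cH$ is reduced and connected, minimality gives $A=A^0_{\mathrm{red}}$.

For $s\geq r$ the group $\cH_r$ is normal in $\cH_s$. The completion of $N_A(\cH_r)$ therefore contains $\cH$, so $\cH_r$ is normal in $A$. Thus $A$ acts by conjugation on $A_r/\cH_r$. A commutator of a point of $\cH_s$ and a point of $A_r$ lies in $\cH_s\cap A_r=\cH_r$, both groups being normal. Hence every $\cH_s$ acts trivially on $A_r/\cH_r$, and by minimality so does $A$. In other words, for every $k$-algebra $R$,
\begin{equation}\label{central}
A_r(R)/\cH_r(R)\ \text{ is central in }\ A(R)/\cH_r(R).
\end{equation}

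Put $D=[A,A]$. For large $n$ the product of $n$ commutators $\mu:A^{2n}\to D$ is surjective, hence flat at some $k$-point $x$. Consider the morphism $\nu(\xi)=\mu(x)^{-1}\mu(x\xi)$, which is flat at $1$. By \eqref{central} it sends $A_r^{2n}$ into $\cH_r$ for every $r$. So the ideal of $\cH$ is killed by the composite
\[\widehat\cO_{A,1}\longrightarrow\widehat\cO_{D,1}\xrightarrow{\ \nu^*\ }\widehat\cO_{A^{2n},1}.\]
The second map is faithfully flat, hence injective. Therefore $\widehat D\subseteq\cH$.
\end{proof}

\subsection{The commutative case}

\begin{lemma}\label{transfer}
Let $\pi:A\to A'$ be a surjective homomorphism of smooth connected affine groups, and let $\cH\subseteq\widehat A$ be a smooth formal subgroup.
\begin{enumerate}
\item If $\pi$ is smooth, $\cH$ contains the completion of $\ker\pi$, and $\pi(\cH)$ is approximable, then $\cH$ is approximable.
\item If $\pi$ is an isogeny and $\cH$ is approximable, then $\pi(\cH)$ is approximable.
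\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $H'$ is smooth and $H'_r=\pi(\cH)_r$, then $\pi^{-1}(H')$ is smooth, with $r$-th Frobenius kernel $A_r\cap\pi^{-1}(H'_r)=\cH_r$.

(ii) Choose $c$ with $(\ker\pi)^0\subseteq A_c$. Then $\widehat A\cap\pi^{-1}(A'_r)\subseteq A_{r+c}$. Now $\pi(\cH)_r$ is the image of $\cH\cap\pi^{-1}(A'_r)$, so it depends only on $\cH_{r+c}$. Thus $H_{r+c}=\cH_{r+c}$ implies $\pi(H)_r=\pi(\cH)_r$.
\end{proof}

Let $W_n$ be the group of Witt vectors of length $n$, and $F$ its Frobenius endomorphism. We write $S_n\cong\Ga$ for the subgroup of vectors $(0,\dots,0,x)$. It is the reduced kernel of $p$, and $W_n/S_n=W_{n-1}$.

\begin{proposition}\label{witt}
Every smooth formal subgroup $\cH$ of $A=W_{n_1}\times\dots\times W_{n_m}$ is approximable.
\end{proposition}

\begin{proof}
We argue by induction on $\dim A$ and may assume $\cH\neq0$. The idea is to move a one-dimensional subgroup of $\cH$ to an algebraic position.

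The last non-zero group in the sequence $\cH,p\cH,p^2\cH,\dots$ is smooth and killed by $p$, so it lies in the completion of $\prod_jS_{n_j}=\Ga^m$. Intersecting it with coordinate hyperplanes and taking reduced parts, we obtain a smooth one-dimensional formal subgroup $\cS\subseteq\cH\cap\widehat{\mathbb G}_a^m$. Let $f_1,\dots,f_m:\cS\to\widehat{\mathbb G}_a$ be its coordinates. Choose $i$ with $f_i\neq0$ and with $n_i$ minimal for this property.

The map $f_i$ is an isogeny, so its kernel lies in $\cS_c$ for some $c$. For $j\neq i$ the homomorphism $f_j^{p^c}$ vanishes on $\cS_c$. Hence
\[f_j^{p^c}=g_j(f_i),\qquad g_j(x)=\sum_{l\geq0}b_{jl}\,x^{p^l},\]
where $g_j=0$ if $n_j<n_i$. Let $\varphi$ be the isogeny of $A$ given by the identity on the $i$-th factor and by $F^c$ on the others. Then $\varphi(\cS)$ is the subgroup of $\widehat{\mathbb G}_a^m$ with equations $x_j=g_j(x_i)$, $j\neq i$.

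For $j\neq i$ with $n_j\geq n_i$, let $\iota_j:W_{n_i}\to W_{n_j}$ be the shift embedding. Choose $a_{jl}\in k$ with $a_{jl}^{p^{n_i-1}}=b_{jl}$ and put
\[\theta_j=\iota_j\circ\sum_{l\geq0}[a_{jl}]F^l:\ \widehat W_{n_i}\longrightarrow\widehat W_{n_j},\]
where $[a]$ is multiplication by the Teichm\"uller representative. On the $r$-th Frobenius kernel only the terms with $l<r$ contribute, so $\theta_j$ is a well-defined homomorphism. It induces $g_j$ from $\widehat S_{n_i}$ to $\widehat S_{n_j}$. Put $\theta_j=0$ if $n_j<n_i$. The automorphism $\theta$ of $\widehat A$ defined by
\[w_i\mapsto w_i,\qquad w_j\mapsto w_j-\theta_j(w_i)\quad(j\neq i)\]
carries $\varphi(\cS)$ to $\widehat S_{n_i}$.

Thus $\theta\varphi(\cH)$ contains $\widehat S_{n_i}$. As $A/S_{n_i}$ is a product of Witt groups, $\theta\varphi(\cH)$ is approximable by induction and Lemma \ref{transfer}(i). Truncating the series at $l<r$ gives an algebraic automorphism of $A$ which agrees with $\theta$ on $A_r$. So $\varphi(\cH)$ is approximable too.

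Finally apply $F^c$ to the $i$-th factor. Lemma \ref{transfer}(ii) shows that $F^c(\cH)$ is approximable. Since $\cH$ is smooth and $A$ is defined over $\mathbb F_p$, the group $F^c(\cH)$ is the conjugate of $\cH$ under the automorphism $a\mapsto a^{p^c}$ of $k$. Hence $\cH$ is approximable.
\end{proof}

\subsection{A formal version of Theorem \ref{A}}

\begin{theorem}\label{approx}
Every smooth formal subgroup $\cH\subseteq\widehat G$ is approximable.
\end{theorem}

\begin{proof}
By Lemma \ref{hull} and Lemma \ref{transfer}(i), applied to $A\to A/[A,A]$, we may assume that $G$ is smooth, connected and commutative. Then $G=T\times W$ with $T$ a torus and $W$ unipotent. Each $\cH_r$ is the product of its multiplicative and unipotent parts. So $\cH$ is the product of its projections to $T$ and $W$, and we treat these separately.

Let $G=T$, with character group $X\cong\Z^n$. The character group of the $r$-smooth group $\cH_r$ is a free $\Z/p^r$-module, and is a quotient of $X/p^rX$. The kernel is a direct summand. As $\SL_n(\Z)\to\SL_n(\Z/p^r)$ is onto, this kernel is the reduction of a direct summand of $X$. The corresponding subtorus has Frobenius kernel $\cH_r$.

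Let $G=W$. There is an isogeny $\pi:A\to W$ with $A$ a product of Witt groups \cite[VII, \S2]{SerAG}. The reduced preimage of $\cH$ in $\widehat A$ is smooth of the same dimension as $\cH$, so its image is $\cH$. Proposition \ref{witt} and Lemma \ref{transfer}(ii) conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

We pass to a uniform order by an ultraproduct, as is done for strong approximation in local rings in \cite{BDLD}. We use \L o\'s's theorem and effective quantifier elimination for algebraically closed fields \cite{Mar}.

Fix a closed embedding of $G$ in $\mathbb A^N$, with the identity at the origin. Let $K\supseteq k$ be an algebraically closed field. A subgroup of $(G_K)_s$ is given by a subspace of the finite-dimensional algebra $K[x]/(x_1^{p^s},\dots,x_N^{p^s})$. Being an $s$-smooth subgroup with Lie algebra of dimension $d$ is a first-order condition on a basis of this subspace, with parameters in $k$.

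For such a subgroup $E$ and an integer $n$, let $\Psi_n(E)$ be the assertion that there is a vector space $I$ of polynomials of degree at most $n$ such that:
\begin{itemize}
\item the zero set $Z\subseteq K^N$ of $I$ is a subgroup of $G(K)$;
\item some linear map $K^N\to K^d$ is surjective on $Z$;
\item $I$ and the $x_i^{p^s}$ generate the ideal of $E$.
\end{itemize}
This is again a first-order condition, and $\Psi_n(E)$ implies $\Psi_{n+1}(E)$.

If $\Psi_n(E)$ holds, the smooth subgroup $H$ with set of points $Z$ has dimension at least $d$ and satisfies $H_s\subseteq E$. Comparing orders gives $H_s=E$. Conversely, if $E=H_s$ with $H$ smooth, then $\Psi_n(E)$ holds for large $n$, the second condition being given by Noether normalisation.

\begin{proposition}\label{uniform}
For every $s\geq1$ there is $r\geq s$ such that $\Psi_r(E_s)$ holds for all $r$-smooth subgroups $E\subseteq G$. In particular $E_s$ is the $s$-th Frobenius kernel of a smooth subgroup of $G$.
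\end{proposition}

\begin{proof}
Otherwise, for every $n\geq s$, there is an $n$-smooth subgroup $E^{(n)}$ for which $\Psi_n(E^{(n)}_s)$ fails. Let $K$ be the ultrapower of $k$ along a non-principal ultrafilter on these integers. It is algebraically closed. The integer $d=\dim\Lie(E^{(n)})$ is constant for almost all $n$.

For each $r$, the groups $E^{(n)}_r$ with $n\geq r$ define an $r$-smooth subgroup $\cH_r\subseteq G_K$, and $\cH_{r+1}\cap(G_K)_r=\cH_r$. We obtain a smooth formal subgroup $\cH$ of $G_K$. By Theorem \ref{approx} over $K$, the assertion $\Psi_m(\cH_s)$ holds for some $m$. By \L o\'s's theorem $\Psi_m(E^{(n)}_s)$ holds for almost all $n$, hence for some $n\geq m$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Take the integer $r$ of Proposition \ref{uniform} for $s=1$. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. The proposition gives (iii)$\Rightarrow$(i), after passing to the identity component. Condition (iii) is first-order, so it defines a constructible set.

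Suppose that $G$ is given over a finite field. For each $r$, the statement ``$\Psi_r(E_1)$ holds for all $r$-smooth $E\subseteq G$'' is an explicit sentence of the theory of algebraically closed fields, so it can be tested. We test it for $r=1,2,\dots$ until it is true. The integrability of $\fh$ is then decided by testing (iii).
\end{proof}

\begin{remark}
The group must be affine. The formal group of a simple ordinary abelian surface is $\widehat{\mathbb G}_m^2$. It has smooth formal subgroups of dimension one, whereas the surface has no algebraic subgroup of dimension one.
\end{remark}

\subsection{Integration of abstract Lie algebras and of morphisms}

\begin{corollary}\label{LieIII}
Let $\fh$ be a restricted Lie algebra of dimension $n$ with trivial centre, and let $r=r(\GL_n)$. Then $\fh$ is the Lie algebra of a smooth affine group if and only if it is the Lie algebra of an $r$-smooth group. This is decidable when $\fh$ is given over a finite field.
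\end{corollary}

\begin{proof}
Let $E$ be $r$-smooth with Lie algebra $\fh$. The kernel of $\Ad:E\to\GL(\fh)$ is infinitesimal with zero Lie algebra, so it is trivial. By Theorem \ref{A}, the subalgebra $\ad(\fh)\cong\fh$ is integrable in $\GL(\fh)$. The converse is clear. Both conditions are therefore equivalent to the integrability of $\ad(\fh)$, which is decidable.
\end{proof}

\begin{corollary}
Let $G$ and $G'$ be smooth connected affine groups, $r=r(G\times G')$, and $f:\fg\to\fg'$ a morphism of restricted Lie algebras. Then $f$ is the differential of a homomorphism $\widetilde G\to G'$, for some \'etale isogeny $\widetilde G\to G$, if and only if it is the differential of a homomorphism $G_r\to G'$.
\end{corollary}

\begin{proof}
An \'etale isogeny is an isomorphism on Frobenius kernels, which gives one implication. For the other, the graph of $G_r\to G'$ is $r$-smooth. So the graph of $f$ is the Lie algebra of a smooth connected subgroup $\widetilde G\subseteq G\times G'$. Its projection to $G$ is an isomorphism on Lie algebras, hence an \'etale isogeny.
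\end{proof}

\section{Integration of $p$-nil subalgebras when $p\geq h-1$}\label{positive}

Call a group $N$ \emph{graded of length at most $c$} if $\cO(N)$ is a graded Hopf algebra which is a polynomial ring on homogeneous generators with degrees in $[1,c]$. The unipotent radical of a Borel subgroup of a reductive group is graded of length at most $h-1$, by the height of roots.

\begin{proposition}\label{short}
Let $N$ be graded of length at most $p^r$, and let $E\subseteq N$ be $r$-smooth. Assume that $r=1$, or that the ideal of $E$ is homogeneous. Then $E=U_r$ for a smooth connected subgroup $U\subseteq N$. In particular, if $N$ has length at most $p$, every restricted subalgebra of $\fn=\Lie(N)$ is integrable.
\end{proposition}

\begin{proof}
Grade $\fn$ dually to $\cO(N)$. Choose a basis $e_1,\dots,e_d$ of $\Lie(E)$ whose lowest homogeneous components $\bar e_j\in\fn_{w_j}$ are linearly independent. Choose homogeneous coordinates $x_1,\dots,x_d,y_1,\dots,y_m$ on $N$ with $\deg x_j=w_j$ and $dx_j(\bar e_i)=\delta_{ij}$. The matrix $(dx_j(e_i))$ is unitriangular once the $w_j$ are ordered, so $\cO(E)=k[x]/(x_1^{p^r},\dots,x_d^{p^r})$.

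We claim that $y_l=f_l(x)$ on $E$, for a polynomial $f_l$ without constant term and of weighted degree at most $\deg y_l$. This is clear if $E$ is homogeneous. If $r=1$, then $\cO(E)$ is dual to the restricted enveloping algebra, which has the basis $e^a=e_1^{a_1}\cdots e_d^{a_d}$, $0\leq a_j<p$. A function of degree at most $w$ on $N$ kills all the $e^a$ with $\sum a_jw_j>w$. The space of functions on $E$ with this vanishing property contains the monomials $x^a$ with $\sum a_jw_j\leq w$ and all $a_j<p$. By counting dimensions it is spanned by them. The claim follows.

Let $U\cong\mathbb A^d$ be the subvariety with equations $y_l=f_l(x)$. It contains $1$, and $U\cap N_r=E$. Pull back $y_l-f_l(x)$ along the multiplication $U\times U\to N$. This gives a polynomial $P_l(x,x')$ of weighted degree at most $p^r$. It vanishes on $E\times E$, so it lies in the ideal generated by the $x_j^{p^r}$ and the $x_j'^{\,p^r}$. For reasons of degree it is a linear combination of these elements. But $P_l(x,0)=P_l(0,x')=0$, since $1\in U$. Hence $P_l=0$. So $U$ is a closed submonoid of $N$, and therefore a subgroup.
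\end{proof}

\section{Obstructions to integration and proof of Theorem \ref{B}}\label{obstructions}

\subsection{Truncated polynomials and counter-examples of arbitrary order}

Let $V=k[t]/(t^n)$. We view its elements as multiplication operators on $V$, and write $\partial=d/dt$.

\begin{proposition}\label{example}
Let $q=p^r\geq3$ and $n\geq q+2$. Put $y=t^2\partial$, and let $\fa$ be the span of the $t^j$ with $1\leq j<n$ and $j\neq q+1$. The $p$-nil algebra $\fu=ky\oplus\fa$ is the Lie algebra of an $r$-smooth subgroup of $\GL(V)$, but it is not integrable.
\end{proposition}

\begin{proof}
For $f\in V^\times$ write $tf'/f=\sum_j a_j(f)t^j$, so that $a_j(f)=\Res(t^{-j}df/f)$. The $a_j$ are homomorphisms to $\Ga$. One has $a_q=a_1^q$, because $a_j(f)=-\sum_i\lambda_i^j$ for $f=\prod_i(1-\lambda_it)$. The differential of $a_{q+1}$ on $1+tV$ is the coefficient of $t^{q+1}$. So its kernel $M\subset1+tV$ is smooth, with Lie algebra $\fa$.

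The automorphisms $\sigma_x:t\mapsto t/(1-xt)$ of $V$ form a copy of $\Ga$ with Lie algebra $ky$. By invariance of the residue,
\[a_{q+1}(\sigma_xf)=\Res\bigl((t^{-1}+x)^{q+1}df/f\bigr)=a_{q+1}(f)+x\,a_1(f)^q+x^qa_1(f).\]
The last two terms vanish on $r$-th Frobenius kernels. Hence $(\Ga)_r$ normalises $M_r$. The group $(\Ga)_r\ltimes M_r$ is unipotent and $r$-smooth, with Lie algebra $\fu$.

Now let $g\in\GL(V)(k)$ normalise $\fu$. We have $[y,t^j]=jt^{j+1}$ and $q\geq3$, so $\ad(y)$ has rank at least $2$ on $\fa$. Thus $\fa$ is the only abelian subalgebra of codimension one in $\fu$. So $g$ normalises $\fa$, and also the associative algebra $V$ that $\fa$ generates. Therefore $g=f\sigma$, with $f=g(1)\in V^\times$ and $\sigma$ an algebra automorphism of $V$. The operator $y'=\sigma y\sigma^{-1}$ is a derivation, and
\[gyg^{-1}=y'-y'(f)/f\in ky\oplus\fa.\]
It follows that $y'$ is a non-zero multiple of $y$ and that $y(f)/f\in\fa$. This means $a_q(f)=0$, hence $a_1(f)=0$.

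So the linear form ``coefficient of $t$ in $g(1)$'' vanishes at all $k$-points of the normaliser of $\fu$. If $\fu=\Lie(U)$ with $U$ smooth, this form vanishes on $U$, hence on $\fu$. But its value at $t\in\fu$ is $1$.
\end{proof}

\begin{remark}\label{lower}
Consequently $p^{r(\GL_n)}\geq n-1$; the case $q=2$ is covered by Theorem \ref{B}. The $r$-smooth group just constructed is homogeneous in the unitriangular group, which has length $n-1$. The bound in Proposition \ref{short} is therefore optimal.
\end{remark}

The same operators give an obstruction at order $p$, which we will use for $p=2,3$. Grade $V$ and $\End(V)$ by the degree in $t$.

\begin{lemma}\label{matrix}
Let $m\geq2$ and $n\geq p+m$. Let $\fu\subset\End(V)$ be a graded restricted subalgebra containing $t$ and an element $y$ of degree $m-1$ with $[y,t]=t^m$. Assume that $\fu_{p+1}=\fu_{p+m-1}=0$. Then no smooth affine group $U$ has a representation $\pi$ on a space $V\oplus V'$ with $d\pi(\Lie U)=\fu$, where $\fu$ acts by zero on $V'$.
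\end{lemma}

\begin{proof}
Otherwise Lemma \ref{lift} gives an operator $\gamma=\sum_{i<p}\eps^it^i/i!+\eps^pB$ over $R$ which normalises $\fu\otimes R$. From $[y,t^i]=it^{i+m-1}$ and $(p-1)!=-1$ we get $[y,\gamma]=\eps t^m\gamma+\eps^p(t^{p+m-1}+[y,B])$. Hence
\[\gamma t\gamma^{-1}=t-\eps^p[t,B],\qquad \gamma y\gamma^{-1}=y-\eps t^m-\eps^p(t^{p+m-1}+[y,B]).\]
Let $B_p$ be the component of degree $p$ of the $\End(V)$-block of $B$. The assumptions on $\fu$ give $[t,B_p]=0$ and $t^{p+m-1}+[y,B_p]=0$. By the first equation $B_p$ is a multiple of $t^p$, so it commutes with $y$. Then $t^{p+m-1}=0$, which is false.
\end{proof}

\subsection{An obstruction in all types}

The next construction replaces the powers of $t$ by the centraliser of a regular nilpotent element. It relies on the cyclic element of B.~Kostant \cite{Kos}. The passage from a subsystem to the whole group uses an invariant complement, in the manner of Richardson's reductive pairs (compare \cite[Proposition E]{HS}).

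\begin{proposition}\label{coxeter}
Let $p$ be odd and let $G$ be simple and simply connected. Suppose that its root system has a closed irreducible subsystem $\Sigma$ whose Coxeter number $h'$ satisfies $p+2\leq h'<2p$. Then $\fg$ has a restricted $p$-nil subalgebra which is not integrable.
\end{proposition}

\begin{proof}
The inequalities imply that $p$ is very good for $\Sigma$. Let $\fl\subseteq\fg$ be the Lie algebra of the simple subgroup with root system $\Sigma$, and let $\ell$ be its rank. Grade $\fl=\bigoplus_{|j|<h'}\fl_j$ by height. Let $e\in\fl_1$ be the sum of the simple root vectors, $\fz$ its centraliser in $\fl$, and $f\in\fl_{1-h'}$ a lowest root vector. The Cartan matrix is invertible modulo $p$. So there are $\rho\in\fl_0$ acting on each $\fl_j$ by $j$, and $f_0\in\fl_{-1}$ with $[e,f_0]=\rho$. Put $m=h'-p$, so that $2\leq m<p$.

\emph{Step 1: the element $\Lambda=e+f$ is semisimple, and $\fz$ is abelian.} Let $\zeta\in k$ be a primitive $h'$-th root of unity, and let $\vartheta$ be the automorphism acting on $\fl_j$ by $\zeta^j$. Its $\zeta$-eigenspace $\fl_1\oplus\fl_{1-h'}$ contains $\Lambda$, hence also the semisimple part $\Lambda_s$. This space has a basis of root vectors indexed by the extended Dynkin diagram. An element with a zero coordinate is nilpotent, since a proper subset of these roots is linearly independent. Any other element is conjugate to a non-zero multiple of $\Lambda$ under the torus. So either $\Lambda$ is semisimple or $\Lambda_s=0$.

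In the second case (V3) gives $x$ with $[x,\Lambda]=\Lambda$. Taking its $\vartheta$-invariant component, we may assume $x\in\fl_0$. All simple roots and the lowest root then take the value $1$ at $x$. This forces $1-h'=1$ in $k$, which is false. So $\Lambda$ is semisimple.

Its centraliser $\fc$ contains the Lie algebra of a maximal torus. The top-degree components of the elements of $\fc$ span a subspace of $\fz$ of dimension $\dim\fc$. By (V2) we conclude that $\fc$ is abelian of dimension $\ell$ and that this subspace is $\fz$. Hence $\fz$ is abelian.

\emph{Step 2: there are $b^+\in\fz_m$ and $b^-\in\fl_{-p}$ such that}
\begin{equation}\label{key}
\langle e^{[p]},b^-\rangle\neq0,\qquad\langle[v,b^+],f\rangle=\langle[v,e],b^-\rangle\quad\text{for all }v\in\fl.
\end{equation}
The form is non-degenerate on $\fc$, because $\fl=\fc\oplus[\Lambda,\fl]$ is an orthogonal decomposition. The element $\Lambda^{[p]}\in\fc$ is non-zero and has $\vartheta$-eigenvalue $\zeta^p$. So there is $b\in\fc$ of eigenvalue $\zeta^{-p}$ with $\langle\Lambda^{[p]},b\rangle\neq0$. Write $b=b^++b^-$ with $b^+\in\fl_m$ and $b^-\in\fl_{-p}$. From $[\Lambda,b]=0$ we get $[e,b^+]=0$ and $[e,b^-]=[b^+,f]$. By invariance of the form, this gives the second relation of \eqref{key}.

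In Jacobson's formula for $(e+f)^{[p]}$, the terms involving $f$ at least twice vanish for reasons of degree. So $\Lambda^{[p]}=e^{[p]}+\ad(e)^{p-1}f$. The second summand is orthogonal to $b^+\in\fz$. Hence $\langle e^{[p]},b^-\rangle=\langle\Lambda^{[p]},b\rangle\neq0$.

\emph{Step 3: the subalgebra.} Put $y=[f_0,b^+]\in\fl_{m-1}$. Then $[e,y]=mb^+\in\fz$. As $\fz$ is abelian, $y$ normalises $\fz$. Moreover
\begin{equation}\label{vanish}
[y,\fz_p]=0.
\end{equation}
Indeed, let $v\in\fz_p$. Then $[v,y]=[[v,f_0],b^+]$ lies in the line $\fl_{h'-1}$, which pairs non-trivially with $f$. By \eqref{key},
\[\langle[v,y],f\rangle=\langle[[v,f_0],e],b^-\rangle=\langle[\rho,v],b^-\rangle=p\langle v,b^-\rangle=0.\]
Now set
\[\fu=ky\oplus\bigoplus_{j\in J}\fz_j,\qquad J=\{p\}\cup\{j:1\leq j\leq h'-2,\ j\equiv1\bmod(m-1)\}.\]
The operator $\ad(y)$ raises degrees by $m-1$, and the only step which could reach degree $h'-1$ starts in degree $p$. So $\fu$ is a subalgebra, by \eqref{vanish}.

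It is restricted. Elements of degree at least $2$ have zero $p$-th power, since $2p>h'$. The $p$-th powers of elements of $\fz_1$ lie in $\fz_p$. If $m=2$, then $\ad(y)^{p-1}e\in\fz_p$, so $\ad(y)^pe=0$ by \eqref{vanish}, and $y^{[p]}\in\fz_p$.

Thus $\fu$ is a graded restricted $p$-nil subalgebra containing $e$ and $y$. It satisfies
\[\fu_{h'-1}=0,\qquad\fu_{p+1}=0.\]
For the last equality, $p+1\in J$ would require $m-1$ to divide $p$. Then $m=2$ and $p+1=h'-1\notin J$.

\emph{Step 4: the obstruction.} Suppose $\fu=\Lie(U)$ with $U\subseteq G$ smooth. Put $D=\ad(e)$. For the element $\gamma$ of Lemma \ref{lift}, write $\Ad(\gamma)=\sum_{i<p}\eps^iD^i/i!+\eps^pC$. Then $C(\fu)\subseteq\fu$. Since $\Ad(\gamma)$ preserves brackets,
\begin{equation}\label{leibniz}
C[v,w]=[Cv,w]+[v,Cw]+\sum_{0<i<p}\frac{[D^iv,D^{p-i}w]}{i!\,(p-i)!}.
\end{equation}
The subalgebra $\fl$ has an $\fl$-stable complement in $\fg$. It is spanned by the root spaces outside $\Sigma$ and by the common kernel of the roots of $\Sigma$ in the Lie algebra of the maximal torus. Restrict $C$ to $\fl$, project to $\fl$, and take the homogeneous component of degree $p$. We obtain $c:\fl\to\fl$ which still preserves $\fu$ and satisfies \eqref{leibniz}. For reasons of degree,
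\[c(e)\in\fu_{p+1}=0,\qquad c(y)\in\fu_{h'-1}=0,\qquad c(b^+)\in\fl_{h'}=0.\]

We apply \eqref{leibniz} three times. First take the pair $(\rho,v)$ with $v$ homogeneous. The map $c$ commutes with $\ad(\rho)$, while $D\rho=-e$ and $D^2\rho=0$. We find $[c(\rho),v]+D^pv=0$, so $c(\rho)=-e^{[p]}$ by (V1). Next, the pair $(e,f_0)$ gives $c(\rho)=[e,c(f_0)]$. Finally, the pair $(f_0,b^+)$ gives $c(y)=[c(f_0),b^+]$. Using \eqref{key} we obtain
\[0=\langle c(y),f\rangle=\langle[c(f_0),e],b^-\rangle=\langle e^{[p]},b^-\rangle\neq0.\]
This contradiction shows that $\fu$ is not integrable.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

If $p$ is a torsion prime, Theorem \ref{LMT} and Remarks \ref{nil} provide a restricted $p$-nil subalgebra which lies in no Borel subalgebra, and it is not integrable. Assume from now on that $p$ is not a torsion prime.

Let $p\geq h-1$. By Theorem \ref{LMT}, a restricted $p$-nil subalgebra lies in the Lie algebra of a Borel subgroup, hence in that of its unipotent radical. This group is graded of length at most $p$, so Proposition \ref{short} applies.

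Let $p\leq h-2$. The simply connected cover of $[G,G]$ is \'etale, and it has a simple factor $G'$ with Coxeter number $h$. Suppose that a $p$-nil subalgebra $\fu\subseteq\Lie(G')$ is integrated by $U\subseteq G$. Then $U\subseteq[G,G]$, and the preimage of $U$ in the cover is smooth with Lie algebra $\fu$. Its projection to $G'$ has \'etale kernel, so the image integrates $\fu$ in $G'$. We may therefore assume that $G$ is simple and simply connected.

If $p\geq5$, or if $p=3$ and $G$ has type $A$, Proposition \ref{coxeter} applies with the following closed subsystems.
\[
\begin{array}{l|l|l|c}
\text{type of }G&p&\Sigma&h'\\\hline
A_n&p\geq3&A_{p+1}&p+2\\
B_n,\ C_n&p\geq5&B_{(p+3)/2},\ C_{(p+3)/2}&p+3\\
D_n&p\geq5&D_{(p+5)/2}&p+3\\
F_4&5&B_4&8\\
F_4&7&F_4&12\\
E_6,\ E_7&5&D_5&8\\
E_6,\ E_7,\ E_8&7&E_6&12\\
E_7,\ E_8&11,\ 13&E_7&18\\
E_8&17,\ 19,\ 23&E_8&30
\end{array}
\]
In the remaining cases we apply Lemma \ref{matrix} to the natural representation of $G$.
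\begin{enumerate}
\item Let $p=2$, so that $G$ has type $A_n$ ($n\geq3$) or $C_n$ ($n\geq2$). Take $\dim V=4$, $m=2$, $y=t^2\partial$, and let $\fu$ be spanned by $t,y,t^2$. This is a restricted subalgebra. It preserves the alternating form $(t^i,t^j)=\delta_{i+j,3}$, so $\fu\subset\mathfrak{sp}_4\subset\mathfrak{sl}_4$ embeds in $\fg$. One has $\fu_3=0$.

\item Let $p=3$, with $G$ of type $C_n$ ($n\geq3$), $B_n$ ($n\geq3$) or $D_n$ ($n\geq4$). Take $m=3$, with $\dim V=6$ in the first case and $\dim V=7$ in the others. The operator $t$ is skew for the form $(t^i,t^j)=(-1)^i\delta_{i+j,\dim V-1}$. Let $y$ be the skew part of $t^3\partial$. Since $t$ and $t^3$ are skew, $[y,t]=t^3$, and so $[y,t^3]=0$. Also $y^3=0$, because no non-zero operator of degree $6$ is skew. Hence $t,y,t^3$ span a restricted subalgebra $\fu$ of $\mathfrak{sp}_6$ or $\mathfrak{so}_7$, and thus of $\fg$. One has $\fu_4=\fu_5=0$.

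\item Let $p=3$, with $G$ of type $G_2$ and simple roots $\alpha$ (short) and $\beta$ (long). The element $t=e_\alpha+e_\beta$ acts on the $7$-dimensional module by a single Jordan block. This identifies the module with $V$, the grading being given by height. Now $t^3$ and $[e_{\alpha+\beta},t]=\pm2e_{2\alpha+\beta}$ are non-zero elements of the line $\fg_3$. So a multiple $y$ of $e_{\alpha+\beta}$ satisfies $[y,t]=t^3$. Since $y^{[3]}\in\fg_6=0$, the elements $t,y,t^3$ span a restricted subalgebra $\fu$ with $\fu_4=\fu_5=0$, and we take $m=3$ again.
\end{enumerate}
In each case $\fu$ is $p$-nil, and Lemma \ref{matrix} shows that it is not integrable. \qed

\begin{thebibliography}{BDLD}
\bibitem[BDP]{BDP} V.~Balaji, P.~Deligne and A.~J.~Parameswaran, \emph{On complete reducibility in characteristic $p$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017).
\bibitem[BDLD]{BDLD} J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries, \emph{Ultraproducts and approximation in local rings I}, Invent. Math. \textbf{51} (1979), 189--203.
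\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem[Die]{Die} J.~Dieudonn\'e, \emph{Introduction to the theory of formal groups}, Marcel Dekker, 1973.
\bibitem[HS]{HS} S.~Herpel and D.~I.~Stewart, \emph{On the smoothness of normalisers, the subalgebra structure of modular Lie algebras and the cohomology of small representations}, Doc. Math. \textbf{21} (2016), 1--37.
\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Nilpotent orbits in representation theory}, in Lie theory, Progr. Math. 228, Birkh\"auser, 2004.
\bibitem[Jea]{Jea} M.~Jeannin, \emph{Integration questions in separably good characteristics}, arXiv:2102.13077.
\bibitem[Kos]{Kos} B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.
\bibitem[KM]{KM} C.~Kothari and J.~Mundinger, \emph{Dieudonn\'e theory for $n$-smooth group schemes}, arXiv:2408.15333.
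\bibitem[LMT]{LMT} P.~Levy, G.~McNinch and D.~M.~Testerman, \emph{Nilpotent subalgebras of semisimple Lie algebras}, C. R. Math. Acad. Sci. Paris \textbf{347} (2009), 477--482.
\bibitem[Mar]{Mar} D.~Marker, \emph{Model theory: an introduction}, Springer, 2002.
\bibitem[Sei]{Sei} G.~M.~Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.
\bibitem[Sel]{Sel} G.~B.~Seligman, \emph{Algebraic Lie algebras}, Bull. Amer. Math. Soc. \textbf{74} (1968), 1051--1065.
\bibitem[Ser1]{SerAG} J-P.~Serre, \emph{Algebraic groups and class fields}, Springer, 1988.
\bibitem[Ser2]{SerExp} J-P.~Serre, \emph{Exemples de plongements des groupes $\mathrm{PSL}_2(\mathbf F_p)$ dans des groupes de Lie simples}, Invent. Math. \textbf{124} (1996), 525--562.
\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes I}, Lecture Notes in Math. 151, Springer, 1970.
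\bibitem[Spr]{Spr} T.~A.~Springer, \emph{Some arithmetical results on semi-simple Lie algebras}, Publ. Math. IH\'ES \textbf{30} (1966), 115--141.
\end{thebibliography}
\end{document}
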